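\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\newcommand{\Modr}{{\operatorname{\mathsf{Mod--}}}}
\newcommand{\Projr}{{\operatorname{\mathsf{Proj--}}}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sX}{\mathsf X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\mathbf D}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm0}{Theorem 0}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
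\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Periodicity and contraderived categories]
{Periodicity and contraderived categories \\
below the first aleph fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 It is an open problem whether the contraderived categories of modules
in the sense of Positselski and in the sense of Becker coincide.
 We prove in ZFC that they do for every ring of cardinality less than
the first fixed point of the aleph function.
 No coherence, homological finiteness, or cardinal arithmetic is assumed.
 The main step is a strong form of the flat/projective periodicity
theorem: over such a ring, every pure acyclic complex can be built from
totalizations of short exact sequences by cones and products.
 The proof uses directed posets obtained from Shelah's pcf theory.
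\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}

\subsection{{}}
 Let $R$ be an associative ring.
 Benson and Goodearl~\cite{BG} proved that a flat module $M$ occurring in
an exact sequence $0\to M\to P\to M\to0$ with $P$ projective is itself
projective.
 Behind this periodicity theorem stands an orthogonality result of
Neeman~\cite[Theorem~8.6]{Neem} and
\v S\v tov\'\i\v cek~\cite[Theorem~5.4]{Sto}, which includes the following:
\begin{itemize}
\item[($*$)] every morphism from a complex of projective modules to
a pure acyclic complex is homotopic to zero.
\end{itemize}
 Their result is also the main input of Positselski's generalized
periodicity theorems \cite[Theorems~0(a) and~A]{Pgen}.

 Some complexes are orthogonal to all complexes of projectives for
an obvious reason.
 These are the totalizations of short exact sequences of complexes,
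and everything built from them by cones and products.
 This paper asks whether the obvious reason accounts for~($*$), and more
generally for all orthogonality to complexes of projectives.

\subsection{{}} \label{introd-zero}
 Let $\bH(R)$ be the homotopy category of unbounded complexes of right
$R$-modules.
 A complex is called
\begin{enumerate}
\item \emph{contraacyclic} (in the sense of Positselski) if it lies in
the smallest triangulated subcategory of $\bH(R)$ that contains
the totalizations of short exact sequences of complexes and is closed
under products~\cite[Section~3.3]{Pkoszul};
\item \emph{Becker-contraacyclic} if all morphisms into it from complexes
of projective modules vanish in $\bH(R)$.
\end{enumerate}
 Condition~(1) implies~(2).
 The quotient of $\bH(R)$ by class~(1) is Positselski's contraderived
category $\bD^\ctr(\Modr R)$.
 The quotient by class~(2) is equivalent to the homotopy category
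$\bH(\Projr R)$ of complexes of
projectives~\cite[Proposition~1.3.6(1)]{Bec}.

 Whether the two classes coincide is raised as an open problem
in~\cite[Example~2.6(3)]{Pps}, \cite[Introduction and Section~7]{PS},
and~\cite{Pphil}.
 They are known to coincide when countable products of projective modules
have finite projective dimension~\cite[Theorem~3.8]{Pkoszul}.
 That condition already fails for the countable ring
$\mathbb Q[x_1,x_2,\dotsc]/(x_1,x_2,\dotsc)^2$.

 Let $\mu_*$ denote the least cardinal with $\aleph_{\mu_*}=\mu_*$.
 It is the supremum of the sequence $\aleph_0$, $\aleph_\omega$,
$\aleph_{\omega_\omega}$,~\dots\
 Our main result, like everything else in this paper, is a theorem of ZFC.

\begin{thm0}
 Let $R$ be any ring of cardinality less than~$\mu_*$.
 Then a complex of $R$-modules is Becker-contraacyclic if and only if it
is contraacyclic.
 Consequently, the natural functor
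$$
 \bH(\Projr R)\longrightarrow\bD^\ctr(\Modr R)
$$
is a triangulated equivalence.
\end{thm0}

 We do not settle the problem for rings of cardinality $\ge\mu_*$.
 Remark~\ref{limit-remark} explains where the argument stops.

\subsection{{}} \label{introd-A}
 Theorem~0 combines two results.
 The first holds over every ring, and says that the whole problem is one
of periodicity.

\begin{thma}
 For any ring $R$ and any Becker-contraacyclic complex of $R$-modules
$X$, there is a morphism $X'\to X$ with contraacyclic cone such that $X'$
is pure acyclic.
\end{thma}

\subsection{{}} \label{introd-B}
 The second result is the promised strengthening of~($*$).

\begin{thmb}
 Let $\aleph_\alpha<\mu_*$. \par
\textup{(a)} Over any ring, a direct limit of contractible complexes
indexed by a directed poset of cardinality $\le\aleph_\alpha$ is
contraacyclic. \par
\textup{(b)} Over a ring of cardinality $\le\aleph_\alpha$, every pure
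acyclic complex is contraacyclic.

 For infinite $\alpha$, the complexes in \textup{(a)} and \textup{(b)}
are obtained from totalizations of short exact sequences using shifts,
cones, direct summands, and products of at most $|\alpha|^{+4}$ factors.
\end{thmb}

 For finite $\alpha$, Theorem~B follows from classical bounds on
homological dimensions.
 Its substance begins at $\aleph_\omega$, where these dimensions become
infinite.
 One then has to express a direct limit through products.
 Products of $\theta$ factors bring in the cardinal $2^\theta$, on which
ZFC imposes no bound in the sequence of alephs.
 We avoid this cardinal by reindexing the direct limit over a poset which
is $\theta^+$-directed and at the same time has small principal ideals
with small intersections.
 Shelah's bound on $\pcf$ supplies such posets, and accounts for
the exponent~$+4$.

\subsection{{}}
 Section~\ref{ghost-secn} sets up a transfinite form of the ghost
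lemma~\cite{Chr}.
 Transfinite powers of ideals, defined differently, were studied
in~\cite{EFHO}.
 Theorem~A is proved in Section~\ref{reduction-secn}.

 The posets are constructed in Section~\ref{posets-secn}, the only section
that requires a background in set theory.
 We use sequences of elementary submodels containing their own initial
segments, as in Milovich's long approximation sequences~\cite{Mil}.
 The treatment of intersections of models is in the style of
the constructions of cofinal Kurepa families~\cite{Tod}.
 An earlier use of pcf theory to obtain thin cofinal families in ZFC
is~\cite{KMS}.

 Section~\ref{flasque-secn} proves a periodicity statement for presheaves
on our posets.
 Section~\ref{weights-secn} turns it into an induction step, and
Section~\ref{proofs-secn} completes the proofs of Theorems~B and~0.

\Section{Termwise Projective Morphisms} \label{ghost-secn}

 In this section $\sK$ is either $\Modr R$ or the category of diagrams of
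$R$-modules over a poset.
 Both have enough projectives and exact products.
 Let $\bH(\sK)$ be the homotopy category of complexes in~$\sK$.

 For an infinite regular cardinal $\kappa$, let $\Ac_\kappa(\sK)$ be
the smallest thick subcategory of $\bH(\sK)$ that contains
the totalizations of short exact sequences of complexes and is closed
under products of fewer than $\kappa$ objects.
 A morphism with cone in $\Ac_\kappa(\sK)$ is
a \emph{$\kappa$-equivalence}.
 These morphisms are closed under composition.
 We write $\Ac_\kappa(R)$ for $\Ac_\kappa(\Modr R)$.
 A triangulated subcategory closed under countable products is thick, so
the contraacyclic complexes form the union of all the $\Ac_\kappa(R)$.

 Call a chain map \emph{termwise projective} if each of its components
factors through a projective object.
 The factorizations need not be compatible with the differentials.
 Define classes of morphisms $\cG_\alpha$ in $\bH(\sK)$, indexed by
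ordinals, as follows:
\begin{itemize}
\item $\cG_0$ consists of the homotopy classes of termwise projective
maps;
\item for $\alpha>0$, a morphism is in $\cG_\alpha$ if, for every
$\beta<\alpha$, it is a composition of two morphisms from~$\cG_\beta$.
\end{itemize}
 By induction, $\cG_\alpha$ is stable under shifts and under composition
with arbitrary morphisms on either side.
 Hence the classes decrease as $\alpha$ grows.
 The \emph{rank} $r(Y)$ of a complex $Y$ is the least $\alpha$ such that
every morphism in $\cG_\alpha$ with target $Y$ is zero.
 If there is no such ordinal, we put $r(Y)=\infty$.

\begin{lem} \label{three-columns}
 Let $E_0\to E_1\to E_2\to E_3$ be morphisms of bicomplexes of abelian
groups concentrated in the columns $0$, $1$, $2$.
 If each morphism induces zero on the horizontal cohomology, then
the composition induces zero on the total cohomology.
\end{lem}

\begin{proof}
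 The rightmost nonzero component of a total cocycle is a horizontal
cocycle.
 Its image under the next morphism is a horizontal coboundary.
 Subtracting a total coboundary removes this component and changes only
the column immediately to its left.
 After three such steps the cocycle is zero.
\end{proof}

\begin{lem} \label{rank-lemma}
\textup{(a)} The totalization of a short exact sequence has rank $\le2$.
\par
\textup{(b)} Complexes of rank $\le\alpha$ are closed under shifts,
products, and direct summands. \par
\textup{(c)} If two terms of a distinguished triangle have rank
$\le\alpha$, then the third has rank $\le\alpha+1$. \par
\textup{(d)} Every complex in $\Ac_\kappa(\sK)$ has rank $<\kappa$.
\end{lem}

\begin{proof}
 For~(a), let $T$ be the totalization of $0\to K\to L\to M\to0$.
 A morphism into $T$ from $\cG_2$ is represented by a composition
$F_3\to F_2\to F_1\to F_0=T$ of termwise projective maps.
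 Consider the bicomplexes
$$
 E_j=\bigl(\Hom(F_j,K)\to\Hom(F_j,L)\to\Hom(F_j,M)\bigr).
$$
 On each row, the map $E_j\to E_{j+1}$ factors through a short exact
sequence, namely the one obtained by replacing $F_j$ with a graded
projective object.
 Apply Lemma~\ref{three-columns} to the class of the identity of~$T$.

 Part~(b) is immediate.
 For~(c), let $Y'\to Y\to Y''$ be a triangle with $r(Y')$,
$r(Y'')\le\alpha$, and let $f=f_1f_2$ be a morphism into $Y$ with $f_1$,
$f_2\in\cG_\alpha$.
 Then $f_1$ lifts to a morphism $f_1'$ into $Y'$, and $f_1'f_2=0$.
 Part~(d) follows from~(a)--(c), as $\kappa$ is regular.
\end{proof}

\begin{lem} \label{existence-lemma}
 Let $F$ be a complex in $\sK$. \par
\textup{(a)} Given fewer than $\kappa$ many $\kappa$-equivalences
$g_i\colon F_i\to F$, there is a $\kappa$-equivalence $F'\to F$ that
factors through each of them in $\bH(\sK)$. \par
\textup{(b)} For every ordinal $\alpha<\kappa$, there is
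a $\kappa$-equivalence $F'\to F$ belonging to~$\cG_\alpha$.
\end{lem}

\begin{proof}
 For~(a), take the cocone of $F\to\prod_i\cone(g_i)$.

 For~(b) with $\alpha=0$, choose an exact sequence $0\to K\to P\to F\to0$
with $P$ a complex of projectives.
 The map $\cone(K\to P)\to F$ is termwise projective, and its cone is
the totalization of this sequence.
 For $\alpha>0$ and each $\beta<\alpha$, two applications of
the induction hypothesis give a $\kappa$-equivalence into $F$ that is
a composition of two morphisms from~$\cG_\beta$.
 Apply~(a) to these.
\end{proof}

\Section{Reduction to Pure Acyclic Complexes} \label{reduction-secn}

 This section contains the proof of Theorem~A.
 A complex $X$ is \emph{pure acyclic} if $\Hom_R(M,X)$ is acyclic for
every finitely presented module~$M$.

 Call a morphism $f\colon S\to X$ in $\bH(R)$ \emph{inert} if $gf=0$ for
every morphism $g$ from $X$ to a contraacyclic complex.
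 An inert morphism factors through any morphism into $X$ with
contraacyclic cone.
 Given a \emph{set} of non-inert morphisms into $X$, there is a single
morphism $g\colon X\to A$, with $A$ contraacyclic, that annihilates none
of them.
 Indeed, one chooses a witness for each and takes the product.

\begin{lem} \label{inert-step}
 Every inert morphism $f\colon S\to X$ factors in $\bH(R)$ as $f=f't$,
where $t\colon S\to S'$ is termwise projective and $f'\colon S'\to X$ is
inert.
\end{lem}

\begin{proof}
 Let $\tau$ be an infinite cardinal bounding the cardinalities of $R$ and
of all the terms of~$S$.
 Up to isomorphism, the morphisms into $X$ from complexes with terms of
cardinality $\le\tau$ form a set.
 Choose $g\colon X\to A$, with $A$ contraacyclic, that annihilates only
the inert ones among them.
 Let $X_1\to X$ be the cocone of~$g$.

 By Lemma~\ref{existence-lemma}(b), there is a termwise projective map
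$X_2\to X_1$ with contraacyclic cone.
 Since $f$ is inert, it factors through $X_2\to X$.
 So $f$ lifts to a termwise projective map $S\to X_1$.
 Each component of the latter factors through a free module, and hence
through a free module of rank $\le\tau$.
 Let $S'\subset X_1$ be the subcomplex generated by the images of these
free modules.
 Then $t\colon S\to S'$ is termwise projective, and the terms of $S'$
have cardinality $\le\tau$.
 The composition $f'\colon S'\to X_1\to X$ is annihilated by $g$, so it
is inert.
\end{proof}

\begin{lem} \label{inert-factor}
 An inert morphism from a one-term complex factors in $\bH(R)$ through
a complex of projective modules.
\end{lem}

\begin{proof}
 Let $f_0\colon S_0\to X$ be inert, with $S_0$ concentrated in degree~$0$.
 Iterating Lemma~\ref{inert-step}, we obtain chain maps
$f_i\colon S_i\to X$, termwise projective maps
$t_i\colon S_i\to S_{i+1}$, and homotopies $s_i$ with
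$$
 f_i-f_{i+1}t_i=ds_i+s_id, \qquad i\ge0.
$$
 Factor the component of $t_i$ \emph{in degree $i$} as
$S_i^i\xrightarrow{a_i}Q^i\xrightarrow{b_i}S_{i+1}^i$ with $Q^i$
projective.
 Put $Q^i=0$ for $i<0$, and for $i\ge0$ define
$$
 \partial^i=a_{i+1}db_i\colon Q^i\to Q^{i+1}, \qquad
 q^i=(f_{i+1}-s_{i+1}d)b_i\colon Q^i\to X^i.
$$
 Then $\partial^{i+1}\partial^i=a_{i+2}dt_{i+1}db_i=0$, and
$$
 dq^i=(f_{i+1}-ds_{i+1})db_i=f_{i+2}t_{i+1}db_i=q^{i+1}\partial^i.
$$
 So $Q$ is a complex and $q\colon Q\to X$ is a chain map.
 Since $dt_0=0$, we have $\partial^0a_0=0$ and $q^0a_0=f_1t_0$.
 Thus $a_0\colon S_0\to Q$ is a chain map, and $qa_0$ is homotopic
to~$f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~A from Section~\ref{introd-A}]
 Let $M$ range over the shifts of finitely presented modules.
 By Lemma~\ref{inert-factor}, no nonzero morphism $M\to X$ is inert.
 Choose $g\colon X\to A$, with $A$ contraacyclic, that annihilates none
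of these nonzero morphisms.
 Its cocone $p_0\colon X_1\to X_0=X$ has contraacyclic cone and induces
zero on every $\Hom_{\bH(R)}(M,-)$.
 The complex $X_1$ is again Becker-contraacyclic.
 So we can continue, obtaining chain maps $p_n\colon X_{n+1}\to X_n$ with
the same two properties.

 Put $\Pi=\prod_{n\ge0}X_n$, and let $X'$ be the cocone of
$$
 u\colon\Pi\to\Pi, \qquad (x_n)\longmapsto(x_n-p_nx_{n+1}).
$$
 The map $u$ induces the identity on $\Hom_{\bH(R)}(M,\Pi)$.
 Hence $X'$ is pure acyclic.

 The cone of the composition $X'\to\Pi\to X_0$ is isomorphic to the cone
of $(\mathrm{pr}_0,u)\colon\Pi\to X_0\oplus\Pi$.
 For the constant tower with value $X$, the analogous map is
an isomorphism.
 The maps $X_n\to X$ define a morphism to the constant tower, and
$\Pi\to\prod_nX$ has contraacyclic cone.
 Therefore $(\mathrm{pr}_0,u)$ has contraacyclic cone.
\end{proof}

\Section{Coherent Directed Posets} \label{posets-secn}

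 For an element $v$ of a poset, write $\dn v=\{u:u\le v\}$.
 Let $\theta$ be an uncountable regular cardinal.
 A down-set is \emph{small} if it is the union of fewer than $\theta$
sets of the form $\dn v$.
 We call a poset $\cP$ \emph{$\theta$-coherent} if
\begin{enumerate}
\item[(P1)] every subset of $\cP$ of cardinality $\le\theta$ has an upper
bound;
\item[(P2)] $|\dn v|\le\theta$ for all $v\in\cP$;
\item[(P3)] $\dn v\cap\dn w$ is small for all $v$, $w\in\cP$.
\end{enumerate}
 Only the following statement will be used in later sections.

\begin{prop} \label{posets-prop}
 Let $\delta$ be a nonzero limit ordinal with $\delta<\aleph_\delta$, and
put $\theta=|\delta|^{+4}$.
 Then $\theta^+<\aleph_\delta$, and for every $n<\omega$ there is
a $\theta$-coherent poset of cardinality $\ge\aleph_{\delta+n}$.
\end{prop}

 Let $\cf[\lambda]^\theta$ be the least size of a family of
$\theta$-element subsets of $\lambda$ that is cofinal under inclusion
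among all such subsets.
 For a set $A$ of regular cardinals, $\pcf(A)\supset A$ is the set of
cofinalities of the ultraproducts of $\prod A$.
 The set $A$ is \emph{progressive} if $|A|<\min A$.
 We need the following results of Shelah~\cite{Sh}; for proofs
see~\cite[Sections~3 and~5, and Theorem~7.1]{AM}.

\begin{thm} \label{pcf-theorem}
\textup{(a)} If $A$ is an infinite progressive interval of regular
cardinals, then $\pcf(A)$ is an interval of regular cardinals with
a largest element, and $|\pcf(A)|<|A|^{+4}$. \par
\textup{(b)} If $A$ and $B\subset\pcf(A)$ are progressive, then
$\pcf(B)\subset\pcf(A)$. \par
\textup{(c)} If $\nu>\theta$ is singular and the set $B$ of regular
cardinals in $(\theta,\nu)$ has cardinality $\le\theta$, then
$\cf[\nu]^\theta=\max\pcf(B)$. \qed
\end{thm}

\begin{lem} \label{models-lemma}
 Let $\lambda>\theta$ be regular with $\cf[\lambda]^\theta=\lambda$.
 Suppose that no cardinal in $(\theta,\lambda]$ has cofinality~$\theta$.
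 Then there is a $\theta$-coherent poset of cardinality~$\lambda$.
\end{lem}

\begin{proof}
 Choose sets $c_v\subset v$ of cardinality $\le\theta$, for $v<\lambda$,
so that every subset of $\lambda$ of cardinality $\le\theta$ lies in
some~$c_v$.
 To do so, list each member of a cofinal family $\lambda$ times, and
replace the $v$-th entry by $\varnothing$ unless it is contained in~$v$.

 Fix a regular $\chi>2^\lambda$ and a well-ordering $\lhd$ of $H(\chi)$.
 By recursion on $v<\lambda$, choose
$$
 N_v=\bigcup\nolimits_{n<\omega}N_{v,n},
$$
where the $N_{v,n}$ form an increasing chain of elementary submodels of
$(H(\chi),\in,\lhd)$ of cardinality $\theta$, with
$N_{v,n}\in N_{v,n+1}$.
 We require that $\theta\subset N_{v,0}$, and that $\theta$, $\lambda$,
$v$, $c_v$, and the sequence $(N_u)_{u<v}$ are elements of~$N_{v,0}$.
 Any $x\in N_v$ with $|x|\le\theta$ is then a subset of~$N_v$.

 Define a new order on the set $\lambda$ by $\dn v=N_v\cap(v+1)$.
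 In this proof, the symbols $<$ and $\le$ keep their usual meaning for
ordinals.
 If $u\in N_v\cap v$, then $N_u\in N_v$, so $N_u\subset N_v$.
 Hence the new relation is indeed a partial order.
 It satisfies (P2), and it satisfies (P1) because $c_v\subset\dn v$.

 To prove (P3), fix $w<v$ and put $E=N_v\cap N_w$.
 The set $E$ is closed under all functions definable in
$(H(\chi),\in,\lhd)$, and each member of $E$ of cardinality $\le\theta$
is a subset of~$E$.

\smallskip
\emph{Claim.
 For every ordinal $\gamma\in E$ with $\gamma\le\lambda$, the set
$E\cap\gamma$ is the union of fewer than $\theta$ sets $x\in E$ with
$|x|\le\theta$.}
\smallskip

 We use induction on~$\gamma$.
 If $\gamma\le\theta$, take $x=\gamma$.
 If $\gamma>\theta$ is not a cardinal, then the $\lhd$-least bijection
$|\gamma|\to\gamma$ belongs to $E$ and maps $E\cap|\gamma|$ onto
$E\cap\gamma$, so the induction hypothesis applies.

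 Now let $\gamma>\theta$ be a cardinal.
 Then $E\cap\gamma$ has no largest element.
 By the induction hypothesis and the regularity of $\theta$, it suffices
to find a cofinal subset of $E\cap\gamma$ of cardinality $<\theta$.
 If $\cf\gamma<\theta$, take the $\lhd$-least cofinal subset of $\gamma$
of order type $\cf\gamma$; it is contained in~$E$.

 Otherwise $\cf\gamma>\theta$ by hypothesis, so
$\beta=\sup(E\cap\gamma)<\gamma$.
 Suppose that $E\cap\gamma$ has no countable cofinal subset.
 Then $N_{v,n}\cap N_{w,n}\cap\gamma$ is cofinal in $\beta$ for some~$n$.
 The set of limit points of $N_{v,n}\cap\gamma$ belongs to $N_v$ and has
cardinality $\le\theta$.
 It contains $\beta$, so $\beta\in N_v$.
 Likewise $\beta\in N_w$.
 Thus $\beta$ is the largest element of $E\cap\gamma$, a contradiction.
 This proves the claim.

\smallskip
 Apply the claim to the least ordinal $\gamma\in E$ above $w$, which
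exists since $\lambda\in E$.
 We have $E\cap\gamma=\dn v\cap\dn w$.
 For each set $x$ provided by the claim, let $u_x$ be the least ordinal
with $x\subset\dn u_x$.
 Then $u_x\le w$.
 So $u_x$ is definable from $x$ and $(N_u)_{u<v}$, whence $u_x\in N_v$.
 Either $u_x=w$, or $u_x$ is definable from $x$ and $(N_u)_{u<w}$; in
both cases $u_x\in N_w$.
 Therefore $\dn v\cap\dn w=\bigcup_x\dn u_x$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{posets-prop}]
 Since $\aleph_\delta$ is a limit cardinal above $|\delta|$, we have
$\theta^+<\aleph_\delta$.
 The regular cardinals in $(\theta,\aleph_\delta)$ form a progressive
interval $A$ with $|A|\le|\delta|$.
 Put $\lambda_0=\max\pcf(A)>\aleph_\delta$.
 By Theorem~\ref{pcf-theorem}(a), there are fewer than $\theta$ regular
cardinals in $(\theta,\lambda_0]$.
 As $\delta<\theta$, this gives $\lambda_0=\aleph_\gamma$ with
$\gamma<\theta$.

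 Put $\lambda=\lambda_0^{+n}$.
 Every limit cardinal in $(\theta,\lambda]$ has cofinality $<\theta$.
 So no cardinal in this interval has cofinality $\theta$, and
$\lambda=\nu^{+m}$ for a singular cardinal $\nu$ with
$\aleph_\delta\le\nu<\lambda_0$ and some integer $m\ge1$.
 Theorem~\ref{pcf-theorem}(b,c) gives $\cf[\nu]^\theta\le\lambda_0$.
 For $\kappa\ge\theta$, every $\theta$-element subset of $\kappa^+$ is
bounded, so $\cf[\kappa^+]^\theta=\max(\kappa^+,\cf[\kappa]^\theta)$.
 Hence $\cf[\lambda]^\theta=\lambda$, and Lemma~\ref{models-lemma}
applies.
\end{proof}

\Section{Periodicity for Flasque Presheaves} \label{flasque-secn}

 Fix a $\theta$-coherent poset~$\cP$.
 A \emph{presheaf} is a contravariant functor from $\cP$ to abelian
groups.
 Exactness and acyclicity of presheaves are understood pointwise.
 For a down-set $U$, put $Y(U)=\varprojlim_{u\in U}Y(u)$; thus
$Y(\dn v)=Y(v)$.
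 Sections over down-sets which agree on the overlaps glue to a section
over the union.

 A presheaf $Y$ is \emph{flasque} if $Y(\cP)\to Y(U)$ is surjective for
every down-set~$U$.
 It is \emph{$\theta$-flasque} if $Y(v)\to Y(U)$ is surjective for every
$v$ and every small down-set $U\subset\dn v$.

\begin{lem} \label{quotient-flasque}
 Let $0\to Y\to I\to Q\to0$ be an exact sequence of presheaves, with $Y$
$\theta$-flasque and $I$ flasque.
 Then $Q$ is flasque.
\end{lem}

\begin{proof}
 First let $U$ be a nonempty down-set contained in some $\dn v$, and let
$q\in Q(U)$.
 By (P2), we can write $U=\{u_\xi:\xi<\theta\}$, allowing repetitions.
 Put $U_\xi=\bigcup_{\eta<\xi}\dn u_\eta$.
 We construct compatible lifts $s_\xi\in I(U_\xi)$ of the restrictions
of $q$, for $\xi\le\theta$.
 At limit ordinals we glue.

 Given $s_\xi$, choose $t\in I(u_\xi)$ lifting the restriction of $q$
to~$\dn u_\xi$.
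 The down-set $U_\xi\cap\dn u_\xi$ is small by (P3), and over it
$s_\xi-t$ is a section of~$Y$.
 Extend this section to $y\in Y(u_\xi)$.
 Then $s_\xi$ and $t+y$ glue to the required $s_{\xi+1}$.

 So $q$ lifts to $I(U)$.
 As $I$ is flasque, $q$ extends to~$\dn v$.

 Now let $U$ be any down-set and $v\notin U$.
 By the case just treated, applied to $U\cap\dn v$, every section of $Q$
over $U$ extends to $U\cup\dn v$.
 Zorn's lemma finishes the proof.
\end{proof}

 The next lemma is an elementary presheaf analogue of the cotorsion
periodicity theorem of~\cite{BCE}.

\begin{lem} \label{flasque-periodicity}
 If $J$ is an acyclic complex of flasque presheaves, then $J(\cP)$ is
acyclic.
\end{lem}

\begin{proof}
 For a nonempty directed subset $D\subset\cP$, let $\dn D$ be
the down-set it generates.
 We show by induction on $|D|$ that $J(\dn D)$ is acyclic.
 A finite $D$ has a largest element, and then there is nothing to prove.
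 An infinite $D$ is the union of a continuous well-ordered chain of
directed subsets $D_\xi$ of smaller cardinality~\cite[Lemma~1.6]{AR}.
 So $J(\dn D)$ is the limit of the continuous tower of acyclic complexes
$J(\dn D_\xi)$.

 The transition maps are surjective, so their kernels are acyclic.
 Given a cocycle in the limit, choose compatible primitives of its images
by transfinite recursion.
 At a successor step, lift the previous primitive and correct it by
an element of the acyclic kernel.
 At a limit step, use continuity.
 This completes the induction.
 Finally, take $D=\cP$.
\end{proof}

 For a down-set $U$, let $\boZ_U$ be the subpresheaf of the constant
presheaf $\boZ=\boZ_\cP$ with value $\boZ$ on $U$ and $0$ elsewhere.
 Then $\Hom(\boZ_U,Y)=Y(U)$.
 For a presheaf $L$, let $\Delta^n(L)$ be the contractible complex
$L\xrightarrow{=}L$ in degrees $n$, $n+1$.
 Chain maps $\Delta^n(L)\to Y$ correspond to morphisms $L\to Y^n$.

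\begin{prop} \label{killing-prop}
 Let $Y$ be an acyclic complex of $\theta$-flasque presheaves, and let
$y\in Y^0(\cP)$ be a cocycle.
 Then there is an exact sequence of complexes
$$
 0\longrightarrow Y\longrightarrow Y'\longrightarrow\Delta^{-2}(\boZ)
 \longrightarrow0
$$
such that $y$ is a coboundary in $Y'(\cP)$.
\end{prop}

\begin{proof}
 Embed $Y$ into the complex $I$ given by $I(v)=\prod_{u\le v}Y(u)$, and
put $Q=I/Y$.
 Both $I$ and $Q$ are acyclic.
 The terms of $I$ are flasque, and so are those of $Q$ by
Lemma~\ref{quotient-flasque}.
 By Lemma~\ref{flasque-periodicity}, we have $y=dx$ for some
$x\in I^{-1}(\cP)$.
 By the same lemma, the image of $x$ in $Q^{-1}(\cP)$ equals $dq$ for some
$q\in Q^{-2}(\cP)$.

 Let $e$ be the generating section of $\Delta^{-2}(\boZ)$ in degree~$-2$.
 Let $Y'$ be the pullback of $I\to Q$ along the chain map
$\Delta^{-2}(\boZ)\to Q$ sending $e$ to~$q$.
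 Then $(x,de)$ is a global section of $Y'$ with differential $(y,0)$.
\end{proof}

\Section{Negligible Weights} \label{weights-secn}

 Let $R$ be any ring.
 Call a complex of $R$-modules $X$ \emph{elementary} if there is an exact
sequence of complexes $0\to C_1\to C_0\to X\to0$ with $C_0$ and $C_1$
contractible.
 For an infinite cardinal $\mu$, let $\sL_\mu$ be the class of direct
limits of elementary complexes indexed by directed posets of cardinality
$\le\mu$.
 The goal of this section is the following induction step.

\begin{prop} \label{step-prop}
 Let $\theta$ be an uncountable regular cardinal, and assume that every
complex in $\sL_\theta$ has rank $\le\theta$.
 If there is a $\theta$-coherent poset $\cP$ of cardinality $\ge\mu$,
then $\sL_\mu\subset\Ac_{\theta^+}(R)$.
\end{prop}

 We keep these assumptions until the end of the section.
 Let $\sE$ be the category of covariant diagrams $\cP\to\Modr R$.
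 Let $\sX\subset\bH(\sE)$ consist of the complexes $F$ with
$\sup_{v\in\cP}r(F(v))<\theta^+$.
 By Lemma~\ref{rank-lemma}(a--c), $\sX$ is a thick subcategory containing
$\Ac_{\theta^+}(\sE)$.
 So the source of a $\theta^+$-equivalence with target in $\sX$ is again
in~$\sX$.

 For a presheaf $L$ and a diagram $F\in\sE$, let $L\ot F$ be the usual
tensor product over $\cP$, that is, the coend of $L(v)\ot_\boZ F(v)$.
 It is an $R$-module, it preserves colimits in each variable, and
$$
 \boZ_{\dn v}\ot F=F(v), \qquad \boZ\ot F=\varinjlim\nolimits_\cP F.
$$
 Every projective object of $\sE$ is a direct summand of a diagram of
the form $P(v)=\bigoplus_{u\le v}P_u$, where the $P_u$ are projective
$R$-modules.
 For such a diagram,
\begin{equation} \label{free-formula}
 L\ot P=\bigoplus\nolimits_{u\in\cP}L(u)\ot_\boZ P_u.
\end{equation}

 A \emph{weight} is a complex of presheaves $W$ such that all the groups
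$W^n(v)$ are free abelian.
 Tensor products of complexes are totalized by direct sums.
 By~\eqref{free-formula}, the functor $W\ot-$ preserves termwise
projective maps.
 By induction on $\alpha$, it therefore takes $\cG_\alpha$
to~$\cG_\alpha$.

 A weight $W$ is \emph{negligible} if for every $F\in\sX$ there is
a $\theta^+$-equivalence $g\colon F'\to F$ such that $W\ot g=0$ in
$\bH(R)$.
 Contractible weights are negligible.
 Negligibility passes to shifts and to direct summands up to homotopy.
 We will show that the constant presheaf $\boZ$ is negligible.

\begin{lem} \label{closure-lemma}
\textup{(a)} Any direct sum of shifts of presheaves $\boZ_{\dn v}$, with
zero differential, is negligible. \par
\textup{(b)} A direct sum of at most $\theta$ negligible weights is
negligible. \par
\textup{(c)} If two weights in a distinguished triangle of weights are
negligible, then so is the third. \par
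\textup{(d)} If two weights in a short exact sequence of weights are
negligible, then so is the third.
\end{lem}

\begin{proof}
 Let $F\in\sX$.

 (a) Choose $\alpha<\theta^+$ bounding the ranks of all the $F(v)$.
 Lemma~\ref{existence-lemma}(b) gives a $\theta^+$-equivalence
$g\colon F'\to F$ in~$\cG_\alpha$.
 Every $g(v)=\boZ_{\dn v}\ot g$ lies in $\cG_\alpha$, and so is homotopic
to zero.
 The same then holds for any direct sum of shifts of these maps.

 (b) This follows from Lemma~\ref{existence-lemma}(a).

 (c) Let $W'\to W\to W''$ be a triangle with $W'$ and $W''$ negligible.
 Choose $\theta^+$-equivalences $g_1\colon F_1\to F$ and
$g_2\colon F_2\to F_1$ with $W'\ot g_1=0$ and $W''\ot g_2=0$.
 Then $W\ot g_2$ factors through $W'\ot F_1\to W\ot F_1$.
 Hence $W\ot g_1g_2=0$.

 (d) By~(c), it suffices to show that the totalization $T$ of an exact
sequence of weights $0\to W'\to W\to W''\to0$ is negligible.
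 This sequence splits in each degree at each point of~$\cP$.
 By~\eqref{free-formula}, its tensor product with a graded projective
diagram is a split exact sequence of graded modules.
 Take a $\theta^+$-equivalence $g\in\cG_2$ into $F$, and represent it by
a composition $F_3\to F_2\to F_1\to F_0=F$ of termwise projective maps.
 Put $N=T\ot F$.
 Lemma~\ref{three-columns} applies to the bicomplexes
$$
 \Hom_R(W''\ot F_j,N)\to\Hom_R(W\ot F_j,N)\to\Hom_R(W'\ot F_j,N).
$$
 Applied to the class of the identity of $N$, it gives $T\ot g=0$.
\end{proof}

\begin{lem} \label{chain-lemma}
 Let $\xi\le\theta$ be a limit ordinal.
 If a weight $W$ is the union of an increasing chain
$(W_\eta)_{\eta<\xi}$ of negligible weights, then $W$ is negligible.
\end{lem}

\begin{proof}
 Let $B$ be the direct sum totalization of the bar complex
$\dotsb\to B_1\to B_0$ of the chain, where
$$
 B_p=\bigoplus\nolimits_{\eta_0<\dotsb<\eta_p<\xi}W_{\eta_0}.
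$$
 The subcomplexes $B_{\le p}\subset B$ are negligible by
Lemma~\ref{closure-lemma}(b,c).
 The telescope sequence
$0\to\bigoplus_pB_{\le p}\to\bigoplus_pB_{\le p}\to B\to0$ shows that $B$
is negligible.
 It remains to treat the cone $C$ of the augmentation $B\to W$.

 We have $C=\bigcup_{\eta<\xi}C_\eta$, where $C_\eta$ is the same
construction applied to the chain $(W_\zeta)_{\zeta\le\eta}$.
 That chain has a last term, so the standard extra degeneracy contracts
$C_\eta$.
 Hence $C\ot F\in\sL_\theta$ for every complex of diagrams $F$, and
$r(C\ot F)\le\theta$ by assumption.
 By Lemma~\ref{existence-lemma}(b), there is a $\theta^+$-equivalence
$g\in\cG_\theta$ into~$F$.
 Then $C\ot g\in\cG_\theta$, so $C\ot g=0$.
\end{proof}

\begin{lem} \label{constant-lemma}
 The constant presheaf\/ $\boZ$ is negligible.
\end{lem}

\begin{proof}
 We construct a continuous increasing chain of complexes of presheaves
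$(W_\xi)_{\xi\le\theta}$, starting from $W_0=\boZ$ in degree~$0$.
 To obtain $W_{\xi+1}$ from $W_\xi$, perform all the following pushouts
simultaneously.
\begin{enumerate}
\item For each $n$, each $v$, each small down-set $U\subset\dn v$, and each
section in $W_\xi^n(U)$, push out the inclusion
$\Delta^n(\boZ_U)\to\Delta^n(\boZ_{\dn v})$ along the corresponding map
$\Delta^n(\boZ_U)\to W_\xi$.
\item For each $n$, each $v$, and each cocycle in $W_\xi^n(v)$, push out
the inclusion $\boZ_{\dn v}[-n]\to\Delta^{n-1}(\boZ_{\dn v})$ along
the corresponding map $\boZ_{\dn v}[-n]\to W_\xi$.
\end{enumerate}
 The quotient $W_{\xi+1}/W_\xi$ is the direct sum of a contractible weight
and a weight as in Lemma~\ref{closure-lemma}(a).
 A transfinite extension of free abelian groups is free, so all the $W_\xi$
and $W_\xi/W_0$ are weights.
 By transfinite induction using Lemmas~\ref{closure-lemma}(d)
and~\ref{chain-lemma}, every $W_\xi/W_0$ is negligible.

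 Put $Y=W_\theta$.
 By~(2), $Y$ is acyclic.
 A section of $Y^n$ over a small down-set is determined by its values at
fewer than $\theta$ points generating that down-set.
 Since $\theta$ is regular, it is a section of $W_\xi^n$ for some
$\xi<\theta$.
 So, by~(1), the terms of $Y$ are $\theta$-flasque.

 Apply Proposition~\ref{killing-prop} to the cocycle
$1\in\boZ(\cP)\subset Y^0(\cP)$.
 We obtain a weight $Y'\supset Y$ with $Y'/Y$ contractible such that
the inclusion $\iota\colon\boZ\to Y'$ is homotopic to zero.
 By Lemma~\ref{closure-lemma}(d), the weight $Y'/\boZ$ is negligible.
 So is $\cone(\iota)$, in view of the exact sequence
$$
 0\longrightarrow\cone(\mathrm{id}_\boZ)\longrightarrow\cone(\iota)
 \longrightarrow Y'/\boZ\longrightarrow0.
$$
 But $\cone(\iota)\simeq Y'\oplus\boZ[1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step-prop}]
 Let $X=\varinjlim_{a\in D}X_a$, where the $X_a$ are elementary and $D$
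is directed with $|D|\le\mu$.
 Choose a surjection of sets $\pi\colon\cP\to D$, and a binary operation
on $D$ assigning an upper bound to each pair.
 Let $D_v$ be the closure of $\pi(\dn v)$ under this operation.
 The sets $D_v$ are directed, have cardinality $\le\theta$, increase
with $v$, and cover~$D$.
 Define a complex of diagrams $F$ by
$$
 F(v)=\varinjlim\nolimits_{a\in D_v}X_a\in\sL_\theta.
$$
 Then $F\in\sX$ and $\varinjlim_\cP F=X$.

 By Lemma~\ref{constant-lemma}, there is a $\theta^+$-equivalence
$g\colon F'\to F$ such that $\varinjlim_\cP g$ is homotopic to zero.
 Hence $X$ is a direct summand of $\varinjlim_\cP\cone(g)$ in $\bH(R)$.
 The functor $\varinjlim_\cP$ is exact, and by (P1) it commutes with
products of at most $\theta$ objects.
 So it takes $\Ac_{\theta^+}(\sE)$ into $\Ac_{\theta^+}(R)$.
 Therefore $X\in\Ac_{\theta^+}(R)$.
\end{proof}

\Section{Contraacyclicity of Pure Acyclic Complexes} \label{proofs-secn}

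 We now prove Theorems~B and~0.
 Two classical dimension bounds are needed.
 First, on a directed poset of cardinality $\le\aleph_n$, with $n$ finite,
the constant presheaf $\boZ$ has projective dimension
$\le n+1$~\cite{Mit}.
 Second, a countable ring has pure global dimension $\le1$~\cite{KS,JL}.

\begin{thm} \label{limits-theorem}
 Let $R$ be any ring and $\aleph_\alpha<\mu_*$.
 Then $\sL_{\aleph_\alpha}\subset\Ac_\kappa(R)$, where $\kappa=\aleph_0$
for finite $\alpha$ and $\kappa=|\alpha|^{+5}$ for infinite~$\alpha$.
 In both cases $\kappa\le\aleph_\alpha$.
\end{thm}

\begin{proof}
 We use induction on~$\alpha$.
 Suppose first that $\alpha$ is finite, and let
$X=\varinjlim_{a\in D}X_a$ with the $X_a$ elementary and
$|D|\le\aleph_\alpha$.
 Tensor a finite projective resolution of the constant presheaf on $D$
with the diagram $(X_a)$.
 Since direct limits are exact, this gives a finite resolution of~$X$.
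 Its terms are direct summands of direct sums of the complexes~$X_a$.
 Elementary complexes are closed under direct sums and belong to
$\Ac_{\aleph_0}(R)$.
 Hence $X\in\Ac_{\aleph_0}(R)$.

 Now let $\alpha=\delta+n$, with $\delta$ a nonzero limit ordinal.
 As $\delta<\mu_*$, we have $\delta<\aleph_\delta$.
 Put $\theta=|\delta|^{+4}$.
 By Proposition~\ref{posets-prop}, $\theta^+<\aleph_\delta$, and there is
a $\theta$-coherent poset of cardinality $\ge\aleph_\alpha$.
 By the induction hypothesis, $\sL_\theta\subset\Ac_\theta(R)$.
 So every complex in $\sL_\theta$ has rank $<\theta$, by
Lemma~\ref{rank-lemma}(d).
 Proposition~\ref{step-prop} now gives
$\sL_{\aleph_\alpha}\subset\Ac_{\theta^+}(R)$.
\end{proof}

\begin{lem} \label{presentation-lemma}
 If $\mu$ is infinite and $|R|\le\mu$, then every pure acyclic complex
$X$ of $R$-modules belongs to~$\sL_\mu$.
\end{lem}

\begin{proof}
 We have $X=\varinjlim_SX\ot_SR$, where $S$ ranges over the finitely
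generated subrings of~$R$.
 There are at most $\mu$ of these, and each is countable.
 It suffices to show that $X\ot_SR$ is elementary.

 Restriction of scalars preserves purity.
 So, writing $Z^n$ for the cocycles of $X$, the sequences
$0\to Z^n\to X^n\to Z^{n+1}\to0$ are pure exact over~$S$.
 Choose pure exact sequences $0\to K^n\to Q^n\to Z^n\to0$ of $S$-modules,
with $K^n$ and $Q^n$ pure-projective.
 The horseshoe lemma in the pure exact structure produces a termwise pure
exact sequence of complexes $0\to C_1\to C_0\to X\to0$.
 Here $C_0$ is spliced from pure exact sequences
$0\to Q^n\to C_0^n\to Q^{n+1}\to0$, and $C_1$ from pure exact sequences
$0\to K^n\to C_1^n\to K^{n+1}\to0$.
 All of these split, so $C_0$ and $C_1$ are contractible.
 By purity, the sequence of complexes stays exact after applying
$-\ot_SR$.
\end{proof}

\begin{proof}[Proof of Theorem~B from Section~\ref{introd-B}]
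 Contractible complexes are elementary, so Theorem~\ref{limits-theorem}
gives~(a).
 Together with Lemma~\ref{presentation-lemma}, it gives~(b).
 The bound on the number of factors is the statement that the complexes
lie in $\Ac_\kappa(R)$ for $\kappa=|\alpha|^{+5}$.
\end{proof}

\begin{proof}[Proof of Theorem~0 from Section~\ref{introd-zero}]
 The identity of a complex of projectives belongs to every~$\cG_\alpha$.
 So contraacyclic complexes are Becker-contraacyclic by
Lemma~\ref{rank-lemma}(d).

 Conversely, let $X$ be Becker-contraacyclic.
 Theorem~A gives a morphism $X'\to X$ with contraacyclic cone and with
$X'$ pure acyclic.
 By Theorem~B(b), $X'$ is contraacyclic, and hence so is~$X$.
 The equivalence of categories now follows
from~\cite[Proposition~1.3.6(1)]{Bec}.
\end{proof}

\begin{cor}
 Let $R$ be a ring of cardinality less than~$\mu_*$. \par
\textup{(a)} Every acyclic complex of $R$-modules with flat modules of
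cocycles is contraacyclic. \par
\textup{(b)} If $R$ is von Neumann regular, then $\bD^\ctr(\Modr R)$ is
the ordinary unbounded derived category of~$R$.
\end{cor}

\begin{proof}
 The complexes in~(a) are pure acyclic.
 Part~(b) follows, since all modules are flat in that case and
contraacyclic complexes are always acyclic.
\end{proof}

\begin{rem} \label{limit-remark}
 The bound $\mu_*$ comes only from Proposition~\ref{posets-prop}.
 For every regular $\theta<\mu_*$, the interval $(\theta,\mu_*)$ contains
cardinals of cofinality $\theta$, so Lemma~\ref{models-lemma} cannot
produce a $\theta$-coherent poset of cardinality $\ge\mu_*$.
 If arbitrarily large $\theta$-coherent posets existed for a single
uncountable regular $\theta<\mu_*$, then Proposition~\ref{step-prop} and
Theorem~\ref{limits-theorem} would extend Theorem~0 to all rings.
 We do not know whether ZFC proves that such posets exist.
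\end{rem}

\bigskip
\end{document}
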